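\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\subset{\subseteq}
\def\lra{\longrightarrow}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Zp{\Z_{(p)}}
\def\CP{\C P}
\def\B{\mathcal{B}}
\def\qsym{{\sf QSymm}}
\def\sym{{\sf Symm}}
\def\QS{{\sf QS}}
\def\rD{\overline{\Delta}}
\def\ev{\mathrm{ev}}

\begin{document}
\title[Polynomial cofree Hopf algebras]
{Polynomial cofree Hopf algebras and the integral cohomology of loop suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hopf algebra $\qsym\cong H^*(\Omega\Sigma\CP^\infty;\Z)$ is cofree and, by
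the Ditters conjecture, polynomial. We classify all commutative Hopf algebras
with these two properties. Over any commutative ring, such a Hopf algebra is
polynomial over its subalgebra of symmetric tensors and is determined by it,
and every bipolynomial Hopf algebra occurs as this subalgebra. Over the
integers this leads to a classification by linear algebra. We deduce that the
Hopf algebra $H^*(\Omega\Sigma X;\Z)$ depends only on the stable homotopy type
of $X$ whenever it is polynomial. Kuhn proved stable invariance for all $X$
with field coefficients. We show that his theorem does not hold integrally:
it fails over $\Zp$ for every prime $p$, even for finite complexes with
torsion-free homology and equivalent double suspensions.
\end{abstract}

\maketitle

\section*{Introduction}

We start with some background. The Hopf algebra of quasisymmetric functions,
$\qsym$, has a $\Z$-basis of words $[a_1,\ldots,a_\ell]$ in the positive
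integers. Words are multiplied by overlapping shuffles, the coproduct is
deconcatenation, and the symmetric tensors form the Hopf algebra $\sym$ of
symmetric functions. There are two senses in which $\qsym$ is free. It is
\emph{cofree}, meaning that its dual is a free associative algebra. It is also
a polynomial ring. This second statement is the Ditters conjecture~\cite{D},
proved by Hazewinkel~\cite{H1}, who later found explicit generators which
include the elementary symmetric functions~\cite{H2}. Baker and Richter
identified $\qsym$ with $H^*(\Omega\Sigma\CP^\infty;\Z)$ and proved the
conjecture by topological methods, with rational generators indexed by Lyndon
words~\cite[Theorem~2.1]{BR}.

Replacing $\Z[x]=H^*(\CP^\infty;\Z)$ by another commutative algebra $A$ gives
the quasi-shuffle algebra $\QS(A)$ of Newman and Radford~\cite{NR}. Guo and
Xie~\cite{GX} found its ring structure for various semigroup algebras. The
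strongest general results that we know of are due to Kuhn~\cite{K}, who builds
on the non-commutative Witt vectors of Goerss, Lannes and Morel~\cite{GLM}.
Working over a perfect field of characteristic $p$, he determines when $\QS(A)$
is polynomial, and he classifies the commutative cofree Hopf algebras which
satisfy a splitting condition. He concludes that for a field $k$ the Hopf
algebra $H^*(\Omega\Sigma X;k)$ depends only on the stable homotopy type of
$X$. Bauer~\cite{Ba} extended this mod~$p$ to iterated loop spaces. The
integral Hopf algebra was proposed as a homotopy invariant of $X$ by Buchstaber
and Grbi\'c~\cite{BG}.

The Ditters conjecture concerns one Hopf algebra and describes only its
product. Our aim is to determine all commutative Hopf algebras which are both
cofree and polynomial, coproduct included, and to decide whether Kuhn's stable
invariance theorem is true over the integers.

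\bigskip

Part~1 is algebraic. In Section~\ref{sec:cofree} we attach to a commutative
cofree Hopf algebra $K$ its \emph{symmetric part} $K^s$, which is $\sym$ when
$K=\qsym$. Section~\ref{sec:ditters} gives a necessary and sufficient condition
for $K$ to be polynomial, valid over every commutative ring, and shows that $K$
is then polynomial over $K^s$.

In Section~\ref{sec:recover} we prove that $K\mapsto K^s$ is a bijection from
isomorphism classes of polynomial cofree Hopf algebras to isomorphism classes
of bipolynomial ones (Theorem~\ref{thm:bijection}). The ground ring is
arbitrary and there is no splitting condition. In Section~\ref{sec:witt} we
turn this into a classification over $\Z$ by linear maps and congruences
(Theorem~\ref{thm:dwork}). For example, $\qsym$ is the only polynomial cofree
Hopf algebra with symmetric part $\sym$. Its Poincar\'e series characterizes it
among such Hopf algebras at each prime, but it has uncountably many integral
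forms, which we list.

\medskip

Part~2 is about $\Omega\Sigma X$. In Section~\ref{sec:stable} we give an
explicit criterion for two integral quasi-shuffle algebras to be isomorphic
when one of them is polynomial or comes from a monomial algebra. It implies
that $H^*(\Omega\Sigma X;\Z)$ is a stable invariant in these cases
(Theorem~\ref{thm:stable}). One would like to prove the same for every $X$ with
torsion-free homology. In Section~\ref{sec:counter} we show that this is false
at every prime (Theorem~\ref{thm:counter}).

\part{Algebraic properties of cofree Hopf algebras}

\section{Cofree Hopf algebras and their symmetric parts}
\label{sec:cofree}

Let $R$ be a commutative ring. Our algebras and Hopf algebras over $R$ are
graded by a \emph{weight} $n\geq0$, are connected, and are finitely generated
projective in each weight. Duals are taken weightwise and there are no signs;
in topology the weight is half the degree. We write $\bar K$ for the part of
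$K$ of positive weight, $\rD$ for the reduced coproduct and $QK$ for the
indecomposables. An algebra is \emph{polynomial} if it is the symmetric algebra
$S(U)$ on a positively graded projective module $U$. Over $\Z$ or a local ring
this is the usual notion. A commutative and cocommutative Hopf algebra is
\emph{bipolynomial} if both it and its dual are polynomial.

\begin{defn}
A commutative Hopf algebra $K$ is \emph{cofree} if its dual $K^*$ is isomorphic
as a graded algebra to a tensor algebra $T(V)$. Its \emph{symmetric part} $K^s$
is the dual of the abelianization $S(V)$ of $K^*$. We call $K$ a \emph{Ditters
Hopf algebra} if it is cofree and polynomial.
\end{defn}

The primitives of a cofree $K$ are $P=V^*$. A choice of generators for $K^*$
identifies $K$ with $\bigoplus_{\ell\geq0}P^{\otimes\ell}$, where the coproduct
is deconcatenation. We write $[a_1,\ldots,a_\ell]$ for a tensor of
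\emph{length} $\ell$. The sub-Hopf algebra $K^s$ consists of the symmetric
tensors and has the same primitives as $K$. Both $P$ and $K^s$ are functorial
and commute with base change. If $R\subset\Q$, then the Milnor--Moore theorem
gives
\begin{equation}\label{eq:rational}
K^s\otimes\Q=S(P\otimes\Q),\qquad K^s=K\cap S(P\otimes\Q).
\end{equation}
For the symmetric tensors in rational quasi-shuffle algebras see
also~\cite{HM}.

If $x\in K$ has length at most $\ell$, we call its component in
$P^{\otimes\ell}$ its \emph{symbol}. The following facts are standard.

\begin{lem}\label{lem:basic}
Let $K$ and $K'$ be cofree.
\begin{enumerate}
\item[(a)] Lengths are subadditive under products, and the symbol of a product
is the shuffle product of the symbols.
\item[(b)] A Hopf algebra map $K\lra K'$ is an isomorphism if it is bijective
on primitives.
\item[(c)] If $R$ has prime characteristic $p$, then $x\mapsto x^p$ does not
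increase length, and it acts on symbols by raising each tensor factor to the
$p$th power.
\item[(d)] Every $c\in\bar K\otimes\bar K$ with
$(\rD\otimes1)c=(1\otimes\rD)c$ lies in the image of $\rD$.
\end{enumerate}
\end{lem}
\begin{proof}
An element has length at most $\ell$ exactly when it is killed by the iterated
reduced coproduct $\bar K\lra\bar K^{\otimes(\ell+1)}$, and then its image in
$\bar K^{\otimes\ell}$ is its symbol. Applying this to products and to $p$th
powers gives (a) and (c). It also shows that a Hopf algebra map $g$ acts on
symbols by $(g|_P)^{\otimes\ell}$, which gives (b). In (d), regard the
component $c_{i,j}\in P^{\otimes i}\otimes P^{\otimes j}$ of $c$ as an element
of $P^{\otimes(i+j)}$. The hypothesis says that $c_{i+j,k}=c_{i,j+k}$, so
$c=\rD\sum_jc_{1,j}$.
\end{proof}

The main examples are the \emph{quasi-shuffle algebras}~\cite{NR,K}. For a
commutative algebra $A$, let $\QS(A)$ be the dual of $T(\bar A^*)$, where the
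coproduct on $T(\bar A^*)$ extends that of $A^*$. It is cofree with primitives
$\bar A$, its product is the overlapping shuffle product, and
$\QS(\Z[x])=\qsym$. The projection $\pi\colon\QS(A)\lra A$ onto tensors of
length at most one is an algebra map. Composition with $\pi$ identifies Hopf
algebra maps $K\lra\QS(A)$ with algebra maps $K\lra A$, for every commutative
Hopf algebra $K$. In particular $[a]^p\equiv[a^p]\bmod p$.

\section{A relative form of the Ditters conjecture}
\label{sec:ditters}

For quasi-shuffle algebras over a field, the criterion below is due to
Kuhn~\cite{K}. For $\qsym$, polynomiality over $\sym$ follows from~\cite{H2}.
We need both statements for all cofree Hopf algebras and all ground rings.

\begin{thm}\label{thm:ditters}
Let $K$ be a cofree Hopf algebra over $R$ with primitives $P$. The following
are equivalent.
\begin{enumerate}
\item[(i)] $K$ is polynomial.
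\item[(ii)] $K^s$ is polynomial.
\item[(iii)] For every $R$-algebra $k$ which is an algebraically closed field
of characteristic $p>0$, the $p$th power map is injective on $P\otimes k$.
\end{enumerate}
If they hold, then $K\cong K^s\otimes S(U)$ as a $K^s$-algebra. If moreover $P$
is free, then the rank of $(QK)_n$ is the number of Lyndon words of weight $n$
in a homogeneous basis of $P$, and the rank of $U_n$ is the number of those of
length at least two.
\end{thm}

For $R=\Z$, condition (iii) says that the $p$th power map is injective on $P/p$
for every $p$. So $\QS(A)$ is a Ditters Hopf algebra exactly when every $A/p$
is reduced. The case $A=\Z[x]$ is the Ditters conjecture.

A polynomial algebra over a field is reduced, so each of (i) and (ii) implies
(iii). For the converse we first find generators over a field, adapting the
Lyndon word arguments of Radford~\cite{Ra} and Hazewinkel~\cite{H1}. We then
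glue over the primes of $R$, as Baker and Richter~\cite{BR} do over $\Z$. Both
steps are carried out in a range of weights, since this will be needed in
Section~\ref{sec:recover}.

\subsection{Lyndon words and $p$th powers}

A non-empty word in a totally ordered alphabet is \emph{Lyndon} if it is
lexicographically smaller than each of its proper right factors. For a word
$u$, let $\gamma_m(u)$ be its $m$th shuffle power divided by $m!$. Radford's
theorem~\cite[Theorem~6.1]{Re} states that the shuffle products
\begin{equation}\label{eq:radford}
\prod_{u\text{ Lyndon}}\gamma_{m_u}(u),\qquad\text{almost all }m_u=0,
\end{equation}
form a basis of the integral shuffle algebra. Those involving only one-letter
words are the orbit sums of words, so they form a basis of the symmetric
tensors.

\begin{prop}\label{prop:field}
Let $K$ be cofree over a perfect field and let $n\leq\infty$. In characteristic
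$p>0$, assume that the $p$th power map is injective on $P_j$ whenever
$pj\leq n$. Then in weights at most $n$, the algebra $K$ is polynomial on a set
of generators which is in weight-preserving bijection with the Lyndon words.
The generators corresponding to letters generate $K^s$ in these weights.
\end{prop}
\begin{proof}
We consider only elements of weight at most $n$. In characteristic zero the
Lyndon words themselves are generators, by Lemma~\ref{lem:basic}(a)
and~\eqref{eq:radford}.

In characteristic $p$, write $F$ for the $p$th power map on $P$. Choose a
homogeneous basis $\B_0$ of a complement to $FP$. The elements $F^jb$ with
$b\in\B_0$ and $j\geq0$ form a basis of $P$. Order $\B_0$ arbitrarily and order
the $F^jb$ lexicographically by $(b,j)$. Then $F$ is strictly increasing, so
applying it letter by letter preserves and reflects the Lyndon property. Call a
Lyndon word \emph{reduced} if one of its letters lies in $\B_0$. Every Lyndon
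word is uniquely of the form $F^ju$ with $u$ reduced.

For reduced $u$ and $i\geq0$, let $y_{u,i}\in K$ be the tensor
$\gamma_{p^i}(u)$. By Lemma~\ref{lem:basic}(c), the symbol of $y_{u,i}^{p^j}$
is $\gamma_{p^i}(F^ju)$. Expanding exponents in base $p$, we can write each
monomial in the $y_{u,i}$ uniquely as a monomial in the $y_{u,i}^{p^j}$ with
exponents less than $p$. If $m=\sum m_ip^i$ with $0\leq m_i<p$, then the
shuffle product $\prod_i\gamma_{p^i}(v)^{m_i}$ is a unit multiple of
$\gamma_m(v)$. So, up to units, the symbols of the monomials in the $y_{u,i}$
run exactly once through the basis~\eqref{eq:radford}. Hence these monomials
form a basis of $K$.

For $b\in\B_0$ the element $y_{b,i}=[b,\ldots,b]$ lies in $K^s$, and the same
argument shows that the monomials in these elements form a basis of $K^s$. The
bijection with Lyndon words is $y_{u,i}\mapsto F^iu$.
\end{proof}

\subsection{Passing to a general ground ring}

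Theorem~\ref{thm:ditters} follows from the case $n=\infty$ of the next result,
with the ranks read off from Proposition~\ref{prop:field}.

\begin{prop}\label{prop:glue}
Let $K$ be cofree over $R$ and let $n\leq\infty$. Assume that the injectivity
in Theorem~\ref{thm:ditters}{\rm(iii)} holds on $P_j\otimes k$ whenever
$pj\leq n$. Then there are graded projective submodules $U'\subset\bar K^s$ and
$U\subset\bar K$ such that $S(U')\lra K^s$ and $S(U'\oplus U)\lra K$ are
bijective in weights at most $n$.
\end{prop}
\begin{proof}
Again we work in weights at most $n$. Put $U'=QK^s$ and let $U$ be the cokernel
of $QK^s\lra QK$. These modules are finitely presented in each weight. Let
$\mathfrak p$ be a prime ideal of $R$ with residue field $\kappa$. Lift
homogeneous bases of $U'\otimes\kappa$ and $U\otimes\kappa$ to
$K^s_{\mathfrak p}$ and $K_{\mathfrak p}$ in any way. In a polynomial algebra,
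any lifts of a basis of the indecomposables are polynomial generators. So by
Proposition~\ref{prop:field}, our lifts are polynomial generators for $K^s$ and
$K$ after tensoring with the algebraic closure of $\kappa$, and therefore after
tensoring with $\kappa$.

A map between finitely generated free $R_{\mathfrak p}$-modules is bijective if
it is so over $\kappa$. Thus the lifts are polynomial generators for
$K^s_{\mathfrak p}$ and $K_{\mathfrak p}$. It follows that $U'$ and $U$ are
locally free, hence projective. Choose linear sections $U'\lra\bar K^s$ and
$U\lra\bar K$. By what we have just shown, the resulting algebra maps are
bijective after localizing at each $\mathfrak p$.
\end{proof}

\section{Recovering a Hopf algebra from its symmetric part}
\label{sec:recover}

By Theorem~\ref{thm:ditters}, the symmetric part of a Ditters Hopf algebra is
bipolynomial. We now show that nothing is lost in passing to it.

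\begin{thm}\label{thm:bijection}
Over any commutative ring, $K\mapsto K^s$ is a bijection from isomorphism
classes of Ditters Hopf algebras to isomorphism classes of bipolynomial Hopf
algebras. If $K$ and $K'$ are Ditters Hopf algebras, then every Hopf algebra
map $K^s\lra(K')^s$ extends to a Hopf algebra map $K\lra K'$, and every such
extension of an isomorphism is an isomorphism.
\end{thm}

The proof rests on an extension property of cofree Hopf algebras.

\begin{lem}\label{lem:extend}
Let $L$ be a sub-Hopf algebra of a commutative Hopf algebra $K$, with
$K=L\otimes S(U)$ as an $L$-algebra. If $K'$ is cofree, then every Hopf algebra
map $L\lra K'$ extends to $K$.
\end{lem}
\begin{proof}
The subalgebra $K(n)=L\otimes S(U_{\leq n})$ contains everything of weight at
most $n$. Hence it is a sub-Hopf algebra, and
$\rD U_{n+1}\subset K(n)\otimes K(n)$. Suppose that the map has been extended
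to $g\colon K(n)\lra K'$. By coassociativity and Lemma~\ref{lem:basic}(d), the
map $(g\otimes g)\rD$ on $U_{n+1}$ takes values in the image of $\rD$. As
$U_{n+1}$ is projective, we can define $g$ on it so that
$\rD g=(g\otimes g)\rD$. This extends $g$ to $K(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
The statement about maps follows from Theorem~\ref{thm:ditters},
Lemma~\ref{lem:extend} and Lemma~\ref{lem:basic}(b). It implies injectivity on
isomorphism classes.

For surjectivity, let $L$ be bipolynomial, with $L^*=S(V)$. Each
$S(V_{\leq n})$ is a sub-Hopf algebra of $L^*$. We construct compatible
cocommutative Hopf algebra structures on the algebras $T(V_{\leq n})$ for which
the projections to $S(V_{\leq n})$ are Hopf algebra maps. There is nothing to
do for $n=0$.

Suppose that this has been done for $n$, and let $K$ be the dual of
$T(V_{\leq n})$. Then $K^s$ agrees with $L$ in weights at most $n$. Since
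$L\otimes k$ is reduced for every field $k$, Proposition~\ref{prop:glue}
applies. Sending $U$ to zero gives an algebra retraction of $K$ onto $K^s$
modulo weights greater than $n$. Its dual is a coalgebra section
\[
\sigma\colon S(V)_{\leq n}\lra T(V)_{\leq n}
\]
of the projection. For $v\in V_{n+1}$, the reduced coproduct $\rD_{L^*}v$
involves only weights at most $n$ in each factor, and we put
\[
\rD v=(\sigma\otimes\sigma)\rD_{L^*}v.
\]
This is coassociative and cocommutative because $\sigma$ is a coalgebra map,
and it lifts the coproduct of $L^*$ because $\sigma$ is a section. Extending
multiplicatively completes the inductive step.

In the limit $T(V)$ becomes a cocommutative Hopf algebra with abelianization
$L^*$. Its dual has symmetric part $L$, so it is polynomial by
Theorem~\ref{thm:ditters}.
\end{proof}

\section{Witt vectors and the classification over the integers}
\label{sec:witt}

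In this section $R$ is $\Z$ or the localization of $\Z$ at a prime, and $p$
ranges over the primes which are not invertible in $R$. Ravenel and
Wilson~\cite{RW} showed that a bipolynomial Hopf algebra over $\Zp$ is a tensor
product of Witt vector Hopf algebras. Over $\Z$ one must also record how these
local descriptions fit together. We do this with congruences of the kind
familiar from the theory of commutative formal groups~\cite{H0}.

A sequence $(b_k)_{k\geq0}$ in a torsion-free $\Zp$-algebra $B$ is a
\emph{$p$-ghost sequence} if there are $w_i\in B$ with
\begin{equation}\label{eq:ghost}
b_k=w_0^{p^k}+pw_1^{p^{k-1}}+\cdots+p^kw_k\qquad(k\geq0).
\end{equation}
We use two classical facts~\cite[\S17]{H0}, \cite{Hu,RW}. The first is Dwork's
lemma: if a ring endomorphism $\psi$ of $B$ reduces to the $p$th power map
mod~$p$, then $(b_k)$ is a $p$-ghost sequence if and only if
$b_{k+1}\equiv\psi(b_k)\bmod p^{k+1}$ for all $k$. For the second, let
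$W(n)=\Zp[w_0,w_1,\ldots]$ with $w_i$ of weight $p^in$, and let $g_k\in W(n)$
be the right hand side of~\eqref{eq:ghost}. Declaring the $g_k$ to be primitive
makes $W(n)$ a bipolynomial Hopf algebra, and $g_k\mapsto g_{k+1}$ defines a
ring endomorphism of $W(n)$ which reduces to the $p$th power map mod~$p$.

\begin{defn}
A \emph{Dwork module} is a positively graded $R$-module $M$, free of finite
rank in each weight, together with linear maps $\phi_p\colon M_{(p)}\lra
M_{(p)}$ which multiply weights by $p$ and are injective mod~$p$. A
\emph{morphism} is a weight-preserving linear map $f\colon M\lra M'$ such that
\begin{equation}\label{eq:morphism}
(f\phi_p-\phi'_pf)\,\phi_p^k\equiv0\bmod p^{k+1}
\qquad\text{for all $p$ and all $k\geq0$}.
\end{equation}
An \emph{isomorphism} is a bijective morphism.
\end{defn}

\begin{thm}\label{thm:dwork}
Let $K$ and $K'$ be Ditters Hopf algebras over $R$, with primitives $P$
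and~$P'$.
\begin{enumerate}
\item[(a)] There is a Dwork module structure on $P$ such that
$(\phi_p^kx)_{k\geq0}$ is a $p$-ghost sequence in $K_{(p)}$ for all $p$ and all
homogeneous $x\in P_{(p)}$.
\item[(b)] Given such structures on $P$ and $P'$, a weight-preserving linear
map $P\lra P'$ extends to a Hopf algebra map $K\lra K'$ if and only if it is a
morphism.
\item[(c)] Every Dwork module arises as in {\rm(a)}.
\end{enumerate}
Hence taking primitives gives a bijection from isomorphism classes of Ditters
Hopf algebras to isomorphism classes of Dwork modules.
\end{thm}

We begin by building local Hopf algebras from a Dwork module $M$. Choose
homogeneous elements $b\in M_{(p)}$ which reduce to a basis of a complement to
the image of $\phi_p$ in $M/p$. The elements $\phi_p^kb$ form a basis of
$M_{(p)}$. Identifying $\phi_p^kb$ with $g_k$ in a copy of $W(n_b)$, where
$n_b$ is the weight of $b$, we obtain a bipolynomial Hopf algebra
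\[
L_p(M)=\bigotimes_bW(n_b)\subset S(M\otimes\Q).
\]
The elements $\phi_p^kb\equiv b^{p^k}$ are linearly independent in $L_p(M)/p$.
So $M_{(p)}$ is a direct summand of $L_p(M)$, and it is the module of
primitives. The endomorphism $S(\phi_p)$ preserves $L_p(M)$ and lifts the $p$th
power map.

\begin{lem}\label{lem:Lp}
Let $B$ be a torsion-free $\Zp$-algebra and let $f\colon M_{(p)}\lra B$ be
linear. The following are equivalent:
\begin{enumerate}
\item[(i)] the multiplicative extension $S(M\otimes\Q)\lra B\otimes\Q$ of $f$
maps $L_p(M)$ into~$B$;
\item[(ii)] $(f\phi_p^kx)_k$ is a $p$-ghost sequence for every homogeneous
$x\in M_{(p)}$;
\item[(iii)] $(f\phi_p^kb)_k$ is a $p$-ghost sequence for each of the chosen
elements $b$.
\end{enumerate}
In particular, $L_p(M)$ does not depend on the choice of the $b$, and a linear
map $M\lra M'$ carries $L_p(M)$ into $L_p(M')$ if and only
if~\eqref{eq:morphism} holds at $p$.
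\end{lem}
\begin{proof}
By Dwork's lemma, $(\phi_p^kx)_k$ is a $p$-ghost sequence in $L_p(M)$, so (i)
implies (ii). Clearly (ii) implies (iii), and (iii) says that the polynomial
generators of $L_p(M)$ are mapped into $B$. For the last statement, apply
Dwork's lemma in $B=L_p(M')$ to (ii) and use that $M'_{(p)}$ is a direct
summand of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dwork}]
(a) Choose homogeneous $b\in P_{(p)}$ reducing to a basis of a complement to
the $p$th powers in $P/p$. By Lemma~\ref{lem:extend}, the Hopf algebra map
$\Zp[w_0]\lra K_{(p)}$ with $w_0\mapsto b$ extends to $W(n_b)$. The image $b_k$
of $g_k$ is primitive and congruent to $b^{p^k}$ mod~$p$. The $p$th power map
is injective on $P/p$, so the $b_k$ form a basis of $P_{(p)}$. Define
$\phi_pb_k=b_{k+1}$ and apply Lemma~\ref{lem:Lp}.

(b) For any structure as in (a), Lemma~\ref{lem:Lp} and~\eqref{eq:rational}
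give $L_p(P)\subset K^s_{(p)}$. The dual of this inclusion is a map of
polynomial algebras which is bijective on indecomposables. Hence
$L_p(P)=K^s_{(p)}$. By Lemma~\ref{lem:Lp}, a linear map $P\lra P'$ is therefore
a morphism exactly when it extends to a Hopf algebra map $K^s\lra(K')^s$. Now
use Theorem~\ref{thm:bijection}.

(c) Given $M$, put $L=\bigcap_pL_p(M)$. In weight $n$ we have
$L_p(M)=S(M)_{(p)}$ whenever $p>n$. So $L$ is free of finite rank in each
weight and $L_{(p)}=L_p(M)$ for all $p$. Thus $L$ is a Hopf algebra with
primitives $M$. The indecomposables of $L$ and of $L^*$ are locally free, hence
free. Lifts of bases are polynomial generators, because this is so at every
prime. Therefore $L$ is bipolynomial, and Theorem~\ref{thm:bijection} provides
a Ditters Hopf algebra $K$ with $K^s=L$.

The final assertion follows from (a), (b), (c) and Lemma~\ref{lem:basic}(b).
\end{proof}

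\begin{cor}\label{cor:forms}
\begin{enumerate}
\item[(a)] A Ditters Hopf algebra over $\Zp$ is determined up to isomorphism by
its Poincar\'e series.
\item[(b)] The isomorphism classes of Ditters Hopf algebras over $\Z$ with the
Poincar\'e series of $\qsym$ correspond to the orbits of $\prod_{n\geq1}\{\pm1\}$
on
\[
\prod_{n\geq1}(\Z/n)^\times.
\]
Here $(\varepsilon_n)$ multiplies the $p$-primary component of the $n$th entry
by $\varepsilon_n\varepsilon_{n/p}$, for each prime $p\mid n$. There are
uncountably many orbits, and $\qsym$ corresponds to the orbit of $(1,1,\ldots)$.
\end{enumerate}
\end{cor}
\begin{proof}
The Poincar\'e series of $K$ determines the ranks of the $P_n$. Over $\Zp$ a
Dwork module is free over $\Zp[\phi_p]$, and these ranks determine the number
of generators of each weight. This proves (a).

In (b), each $P_n$ has a single generator $x_n$, and
$\phi_px_{n/p}=c_{p,n}x_n$ for an arbitrary unit $c_{p,n}\in\Zp$. The element
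$x_{n/p}$ lies in the image of $\phi_p^k$ exactly when $p^{k+1}\mid n$. So
$x_n\mapsto\varepsilon_nx'_n$ satisfies~\eqref{eq:morphism} if and only if
$\varepsilon_nc_{p,n}\equiv\varepsilon_{n/p}c'_{p,n}$ modulo the largest power
of $p$ dividing $n$. For fixed $n$ these residues form an element of
$(\Z/n)^\times$. The classes of the $c_{p,p}$ in $\F_p^\times/\{\pm1\}$ already
distinguish uncountably many orbits. In $\qsym$ the power sums $[n]$ give
$p$-ghost sequences $([p^kn])_k$, so we can take all $c_{p,n}=1$.
\end{proof}

\part{$\Omega\Sigma X$: stable invariance and its failure}

\section{Quasi-shuffle algebras and stable maps}
\label{sec:stable}

From now on spaces are connected CW-complexes of finite type, and coefficients
are integral unless specified. If $H_*(X)$ is torsion-free, then by the
Bott--Samelson theorem~\cite{BS}, $H_*(\Omega\Sigma X)$ is the tensor algebra
on $\tilde H_*(X)$, with coproduct extending that of $H_*(X)$. If in addition
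$H_*(X)$ is concentrated in even degrees, this says that
\[
H^*(\Omega\Sigma X)\cong\QS(H^*(X)).
\]
For any $X$, the James splitting shows that $\tilde H^*(X)$ is a direct summand
of $H^*(\Omega\Sigma X)$. So $H^*(\Omega\Sigma X)$ is polynomial on generators
of even degree if and only if $H^*(X)$ is torsion-free and even and every
$H^*(X;\F_p)$ is reduced.

Let $A$ and $B$ be commutative algebras over $\Z$, with the conventions of
Section~\ref{sec:cofree}. A weight-preserving additive map
$f\colon\bar A\lra\bar B$ is \emph{admissible} if
\[
\exp\Bigl(\sum_{n\geq1}f(a^n)\frac{t^n}{n}\Bigr)\in B[[t]]
\qquad\text{for every homogeneous }a\in\bar A.
\]
We call $A$ \emph{monomial} if $\bar A$ has a totally ordered homogeneous basis
with the following property: for each $n\geq1$, every non-zero $n$th power
$b^n$ of a basis element is a multiple of a basis element $b'$, and
$b\mapsto b'$ is strictly increasing where defined. Examples are quotients of
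polynomial rings by monomial ideals, such as the cohomology of a product of
complex projective spaces.

\begin{thm}\label{thm:criterion}
Suppose that $A/p$ is reduced for every prime $p$, or that $A$ is monomial.
Then $f\colon\bar A\lra\bar B$ extends to a Hopf algebra map
$\QS(A)\lra\QS(B)$ if and only if it is admissible. In particular,
$\QS(A)\cong\QS(B)$ if and only if there is an admissible bijection
$\bar A\lra\bar B$.
\end{thm}

\begin{thm}\label{thm:stable}
Suppose that $H^*(\Omega\Sigma X)$ is polynomial on generators of even degree,
or that $H^*(X)$ is torsion-free, even and monomial. If $X'$ is stably homotopy
equivalent to $X$, then $H^*(\Omega\Sigma X)\cong H^*(\Omega\Sigma X')$ as Hopf
algebras over $\Z$.
\end{thm}

For the proofs we use the following integrality property, which is
Hazewinkel's~\cite{H2} in the case of $\qsym$. For a word
$u=[a_1,\ldots,a_\ell]$ with homogeneous $a_j\in\bar A$, put
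$u^{(n)}=[a_1^n,\ldots,a_\ell^n]$, and define $h_n(u)\in\QS(A)\otimes\Q$ by
\[
\sum_{n\geq0}h_n(u)t^n=\exp\Bigl(\sum_{n\geq1}u^{(n)}\frac{t^n}{n}\Bigr).
\]

\begin{lem}\label{lem:words}
The element $h_n(u)$ lies in $\QS(A)$, has length at most $n\ell$, and has
symbol $\gamma_n(u)$. The sequence $(u^{(p^k)})_{k\geq0}$ is a $p$-ghost
sequence in $\QS(A)_{(p)}$.
\end{lem}
\begin{proof}
By naturality we may take $A=\Z[a_1,\ldots,a_\ell]$. Introduce a copy $a_{j,i}$
of $a_j$ for each $i\geq1$, and for a monomial $\mu$ in the $a_j$ write
$\mu(i)$ for its $i$th copy. The assignment
\[
[\mu_1,\ldots,\mu_r]\longmapsto\sum_{i_1<\cdots<i_r}\mu_1(i_1)\cdots\mu_r(i_r)
\]
embeds $\QS(A)$ in the ring of integral power series in the $a_{j,i}$, with
torsion-free cokernel. It sends $u$ to a sum of monomials $\nu$, and $u^{(n)}$
to the sum of the $\nu^n$. So the exponential becomes
$\prod_\nu(1-\nu t)^{-1}$, which is integral.

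Every term of $h_n(u)$ other than $u^n/n!$ has length less than $n\ell$, which
gives the symbol. Finally, write the exponential as
$\prod_{d\geq1}(1-z_dt^d)^{-1}$ with $z_d\in\QS(A)$. Comparing logarithms gives
$u^{(n)}=\sum_{d\mid n}dz_d^{n/d}$, and for $n=p^k$ this is~\eqref{eq:ghost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $K=\QS(A)$. If $g$ extends $f$, then $\pi g$ sends $\sum h_n([a])t^n$ to
the series in the definition of admissibility. So $f$ is admissible.

Conversely, let $f$ be admissible. The elements $h_n([a])$ lie in $K^s$
by~\eqref{eq:rational}. They generate $K^s$, since their symbols generate the
symmetric tensors. Hence the multiplicative extension of $f$ to
$S(\bar A\otimes\Q)$ restricts to an algebra map $K^s\lra B$. By the universal
property of $\QS(B)$, it now suffices to find an algebra retraction
$K\lra K^s$. In the reduced case Theorem~\ref{thm:ditters} provides one.

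In the monomial case, $K\otimes\Q$ is polynomial on the Lyndon words in the
given basis. Let $\theta\colon K\otimes\Q\lra K^s\otimes\Q$ be the retraction
which fixes the letters and kills all longer Lyndon words. If $u$ is a Lyndon
word of length at least two, then each $u^{(n)}$ is zero or a multiple of a
Lyndon word of the same length. So $\theta(h_n(u))=0$ for $n\geq1$. If $u$ is a
letter, then $\theta$ fixes $h_n(u)\in K^s$. The $h_n(u)$ with $u$ Lyndon
generate $K$, by Lemma~\ref{lem:words} and~\eqref{eq:radford}. Thus
$\theta(K)\subset K^s$.

The last assertion follows from Lemma~\ref{lem:basic}(b).
\end{proof}

Theorem~\ref{thm:stable} is a consequence of Theorem~\ref{thm:criterion} and
the next result.

\begin{prop}\label{prop:admissible}
If $X$ and $X'$ have torsion-free cohomology, then every stable map
$g\colon\Sigma^\infty X'\lra\Sigma^\infty X$ induces an admissible map
$g^*\colon\tilde H^{\ev}(X)\lra\tilde H^{\ev}(X')$.
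\end{prop}
\begin{proof}
Let $a\in H^{2m}(X)$ with $m>0$. For a space $Z$, consider the group
\[
G(Z)=1+\prod_{n\geq1}H^{2mn}(Z)\,t^n
\]
under cup product. By a theorem of Segal~\cite{Se}, this functor is represented
by the infinite loop space of a connected spectrum $\mathbf g$. (It is the
identity component of the units of the $E_\infty$ ring spectrum associated with
the graded ring $\Z[t]$; see~\cite{May}.) So $g$ induces a homomorphism
$g^*\colon G(X)\lra G(X')$.

The coefficient of $t^n$ in the logarithm is a natural homomorphism
$G(Z)\lra H^{2mn}(Z;\Q)$, that is, a primitive rational cohomology class on
$\Omega^\infty\mathbf g$. Rationally $\mathbf g$ is a product of
Eilenberg--Mac\,Lane spectra, so every such class comes from the cohomology of
$\mathbf g$. Hence the logarithm commutes with stable maps. Therefore the
integral series $g^*((1-at)^{-1})$ has logarithm $\sum_ng^*(a^n)t^n/n$.
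\end{proof}

\section{A counterexample at every prime}
\label{sec:counter}

Kuhn's theorem~\cite{K} has no hypothesis on the cohomology ring of $X$. Over
the integers some hypothesis is necessary.

\begin{thm}\label{thm:counter}
For every prime $p$ there are finite simply connected complexes $X$ and $X'$
with torsion-free homology such that $\Sigma^2X\simeq\Sigma^2X'$, but the Hopf
algebras
\[
H^*(\Omega\Sigma X;\Zp)\qquad\text{and}\qquad H^*(\Omega\Sigma X';\Zp)
\]
are not isomorphic. In particular they are not isomorphic with integer
coefficients.
\end{thm}

By Kuhn's theorem these Hopf algebras are isomorphic with coefficients in any
field. The double suspension cannot be replaced by a single one, since
$\Sigma X$ determines the Hopf algebra.

We first build a space $Y$ whose top cohomology group $E$ contains a multiple
of each sublattice of index $p$, spanned by high powers of classes of lower
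degree. The space $X$ is the mapping torus of the cyclic shift on $Y^p$, and
$X'$ is obtained by splitting off $Y$. An isomorphism of Hopf algebras would
give an endomorphism of $E^{\otimes p}$, and the ghost
relations~\eqref{eq:ghost} would force it to respect all of these lattices. The
contradiction comes from the following lemma.

\subsection{An auxiliary result on lattices}

Let $E$ be free over $\Zp$ with basis $e_1,\ldots,e_p$, and let $\tau$ permute
the factors of $E^{\otimes p}$ cyclically.

\begin{lem}\label{lem:lattice}
Let $\rho$ be an endomorphism of $E^{\otimes p}$ whose image is fixed by
$\tau$. If $\rho(\Lambda^{\otimes p})\subset\Lambda^{\otimes p}$ for every
sublattice $\Lambda\subset E$ of index $p$, then
$\rho(e_1^{\otimes p})\equiv0\bmod p$.
\end{lem}
\begin{proof}
Let $b_1,\ldots,b_p$ be any basis of $E$. Write $b_I$ for the resulting basis
tensors and $n_j(I)$ for the number of factors $b_j$ in $b_I$. If $\Lambda$ is
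spanned by $pb_j$ and the other $b_l$, then $\Lambda^{\otimes p}$ has basis
$p^{n_j(I)}b_I$. So the coefficient of $b_J$ in $\rho(b_I)$ is divisible by $p$
if $n_j(J)>n_j(I)$ for some $j$. Thus, mod~$p$, $\rho(b_I)$ is a combination of
rearrangements of $b_I$.

An endomorphism $\alpha$ of $E$ acts on $E^{\otimes p}$ as the derivation
$D(\alpha)=\sum1\otimes\cdots\otimes\alpha\otimes\cdots\otimes1$. If $\alpha$
is the projection onto $b_1$ along the other basis vectors, then $D(\alpha)$
multiplies $b_I$ by $n_1(I)$, so it commutes with $\rho$ mod~$p$. Apply this to
the basis $e_1,\ldots,e_p$, and to the basis obtained from it by replacing
$e_j$ with $e_j-e_1$, where $j\geq2$. The difference of the two projections is
the map $\alpha_j$ which sends $e_j$ to $e_1$ and kills the other $e_l$. Hence
$\rho$ commutes mod~$p$ with $D=D(\alpha_2)\cdots D(\alpha_p)$.

The operator $D$ sends every rearrangement of $e=e_1\otimes\cdots\otimes e_p$
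to $e_1^{\otimes p}$. So $\rho(e_1^{\otimes p})\equiv D\rho(e)\equiv
c\,e_1^{\otimes p}$, where $c$ is the sum of the coefficients of the
rearrangements of $e$ in $\rho(e)$. These coefficients are constant on
$\tau$-orbits, and each orbit has $p$ elements. Thus $c\equiv0\bmod p$.
\end{proof}

\subsection{The spaces}

Now let $E=\Z^p$ with basis $e_1,\ldots,e_p$, and let
$\Lambda_1,\ldots,\Lambda_s$ be all of its sublattices of index $p$. Put
$E_i=p^{s+2-i}\Lambda_i$. Since $pE\subset\Lambda_i\subset E$, we have
\begin{equation}\label{eq:chain}
p^{s+2}E\subset E_1\subset E_2\subset\cdots\subset E_s\subset p^2E.
\end{equation}
Choose a basis $v_{i1},\ldots,v_{ip}$ of $E_i$, and set
\[
d=p(s+2)+1,\qquad m_i=p^{(i-1)d}\quad(1\leq i\leq s+1),\qquad N=m_{s+1}.
\]

The space
\[
Y_0=\bigvee_{i=1}^s\bigvee_{j=1}^p\CP^N/\CP^{m_i-1}
\]
has reduced cohomology with basis $x_{ij}^n$ for $m_i\leq n\leq N$. Products
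within one wedge summand are as the notation suggests, and other products
vanish. Let $\beta_{ij}$ be the attaching maps of the top cells, and write
$v_{ij}=\sum_lc_{ijl}e_l$. Form $Y$ from the $(2N-2)$-skeleton of $Y_0$ by
attaching $p$ cells of dimension $2N$, the $l$th one along
$\sum_{i,j}c_{ijl}\beta_{ij}$. The identity of the skeleton extends to a map
$Y\lra Y_0$ which has degrees $c_{ijl}$ on the top cells.

Thus $A=H^*(Y)$ agrees with $H^*(Y_0)$ in weights less than $N$, vanishes in
weights greater than $N$, and has
\[
A_N=E,\qquad x_{ij}^N=v_{ij}.
\]
By~\eqref{eq:chain}, the decomposables in $A_N$ lie in $p^2E$.

Put $C=H^*(Y^p)=A^{\otimes p}$, so that $C_{pN}=E^{\otimes p}$. For
$1\leq i\leq s$, let $C(i)\subset C$ be the subring generated by the classes
$x_{i'j}^n$ with $i'\leq i$, placed in any of the $p$ factors. Then
\begin{equation}\label{eq:Ci}
C(i)_n=C_n\quad\text{for }n<m_{i+1},\qquad C(i)_{pN}=E_i^{\otimes p}.
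\end{equation}

Let
\[
X=S^1_+\wedge_{\Z/p}Y^p
\]
be the reduced mapping torus of the cyclic shift $\tau$ of $Y^p$. It is a
finite complex without $1$-cells. By the Wang sequence, its even cohomology is
the ring of invariants
\[
B=C^\tau,
\]
and its odd cohomology is a shift of the cokernel of $1-\tau$ on $\bar C$. The
latter is torsion-free because $\tau$ permutes a basis. Regard $Y$ as a
subcomplex of $X$ by means of the first factor of $Y^p$, and put
\[
X'=Y\vee(X/Y).
\]

\begin{lem}\label{lem:split}
There is a homotopy equivalence $\Sigma^2X\simeq\Sigma^2X'$.
\end{lem}
\begin{proof}
We use the usual little discs construction. Let $\omega=e^{2\pi\sqrt{-1}/p}$.
Given $\zeta\in S^1$ and $y_0,\ldots,y_{p-1}\in Y$, take disjoint open discs of
a fixed small radius in $\C$, centred at the points $\zeta\omega^q$. Identify
each of them with $\C$ by a translation followed by one fixed homeomorphism
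which preserves orientation. Define a map from $S^2=\C\cup\{\infty\}$ to
$S^2\wedge Y$ by sending a point $z$ of the $q$th disc to $z\wedge y_q$, and
all other points to the base point.

This map is unchanged if we replace $\zeta$ by $\zeta\omega$ and shift the
$y_q$ cyclically. So we obtain a map $X\lra\Omega^2\Sigma^2Y$ whose restriction
to $Y$ is homotopic to the unit. Its adjoint $\Sigma^2X\lra\Sigma^2Y$ is a left
homotopy inverse to the inclusion. Adding the quotient map gives a homology
isomorphism $\Sigma^2X\lra\Sigma^2X'$ of simply connected complexes.
\end{proof}

In particular $X'$ has torsion-free homology. The only further property of
$B'=H^{\ev}(X')$ that we need is that it contains $A$ as a subring and retracts
onto it.

\subsection{Proof of Theorem~\ref{thm:counter}}

We localize all rings and lattices at $p$ without changing the notation.
Suppose that the two Hopf algebras are isomorphic. Pass to homology and divide
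by the ideal generated by all elements of odd degree. By the Bott--Samelson
theorem, the quotients are the duals of $\QS(B')$ and $\QS(B)$. So there is a
Hopf algebra isomorphism $\QS(B')\cong\QS(B)$. Composing it with $\pi$ gives an
algebra map
\[
r\colon\QS(B')\lra B\subset C
\]
for which $f(a)=r([a])$ is a bijection $\bar B'\lra\bar B$. Recall that
$E=A_N\subset B'$, and define
\[
\rho\colon E^{\otimes p}\lra B_{pN}=(E^{\otimes p})^\tau,\qquad
\rho(v_1\otimes\cdots\otimes v_p)=r([v_1,\ldots,v_p]).
\]

\medskip\noindent
\emph{Step 1: $\rho(e_1^{\otimes p})\equiv0\bmod p$.}
Fix $i$ and indices $j_1,\ldots,j_p$. The word
$u=[x_{ij_1}^{m_i},\ldots,x_{ij_p}^{m_i}]$ has weight $pm_i$. For $p^k=N/m_i$
we have $u^{(p^k)}=[v_{ij_1},\ldots,v_{ij_p}]$. By Lemma~\ref{lem:words},
\[
\rho(v_{ij_1}\otimes\cdots\otimes v_{ij_p})=\sum_{q=0}^kp^qw_q^{p^{k-q}},
\]
where $w_q\in B$ has weight $p^{q+1}m_i$. If $q<d-1$, this weight is less than
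$m_{i+1}$, so $w_q\in C(i)$. The other terms are divisible by $p^{d-1}$. Hence
by~\eqref{eq:Ci},
\[
\rho(E_i^{\otimes p})\subset E_i^{\otimes p}+p^{d-1}E^{\otimes p}.
\]
Moreover $p^{d-1}E^{\otimes p}=(p^{s+2}E)^{\otimes p}\subset E_i^{\otimes p}$.
So $\rho$ preserves $E_i^{\otimes p}$, and therefore also
$\Lambda_i^{\otimes p}$. Lemma~\ref{lem:lattice} proves the claim.

\medskip
The module $C_N$ has a basis consisting of two kinds of tensors. The
\emph{pure} ones have some $e_l$ in one factor and $1$ in the others. The
\emph{mixed} ones have factors $1$ or $x_{ij}^n$ with $n<N$. As $f(e_1)$ is
$\tau$-invariant, we can write
\[
f(e_1)=v_{(1)}+\cdots+v_{(p)}+\mu,
\]
where $v\in E$, the tensor $v_{(q)}$ has $v$ in the $q$th factor and $1$
elsewhere, and $\mu$ is a $\tau$-invariant combination of mixed tensors.

\medskip\noindent
\emph{Step 2: $v\equiv0\bmod p$.}
Since $e_1^2=0$ in $B'$, we have $[e_1]^p=p!\,[e_1,\ldots,e_1]$ in $\QS(B')$.
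So $p!\,\rho(e_1^{\otimes p})=f(e_1)^p$. As $v^2=0$, we also have
$(v_{(1)}+\cdots+v_{(p)})^p=p!\,v^{\otimes p}$.

Every other term in the expansion of $f(e_1)^p$ involves a mixed tensor, which
has a factor of weight strictly between $0$ and $N$. A non-zero tensor in
$C_{pN}$ has weight $N$ in each factor. So such a term has a decomposable
element of $A_N$ as one of its factors, and it is divisible by $p^2$. Hence
$\rho(e_1^{\otimes p})\equiv v^{\otimes p}\bmod p$, and Step~1 gives the claim.

\medskip\noindent
\emph{Step 3: $\mu$ is congruent mod $p$ to a $p$th power in $B$.}
The ring $C(1)$ is generated by the classes $x_{1j}$ of weight one, placed in
the various factors. Let $C'$ be the subring generated by their $p$th powers.
If $w\in C(1)$, then $w^p\in C'+pC$, and so $w^{p^k}\in C'+p^kC$ for all
$k\geq1$. Lemma~\ref{lem:words}, applied to the word $[x_{1j}]$, gives
\[
f(v_{1j})=\sum_{q=0}^{sd}p^qw_q^{p^{sd-q}},
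\]
where $w_q\in B$ has weight $p^q$. For $q<d$ we have $w_q\in C(1)$
by~\eqref{eq:Ci}, so the $q$th term lies in $C'+p^{sd}C$. The remaining terms
are divisible by $p^d$. Therefore $f(E_1)\subset C'+p^dC$.

Now $p^{s+2}e_1\in E_1$ and $d>s+2$. So the only mixed tensors whose
coefficients in $\mu$ can be non-zero mod~$p$ are those of the form
\[
x_{1j_1}^{pn_1}\otimes\cdots\otimes x_{1j_p}^{pn_p},\qquad n_1,\ldots,n_p\geq0.
\]
Keep these terms of $\mu$ and divide all their exponents by $p$. The result is
a $\tau$-invariant element $y\in B_{N/p}$ with $y^p\equiv\mu\bmod pC$. As $B$
is a direct summand of $C$, the congruence also holds mod $pB$.

\medskip
Since $f$ is bijective, $y=f(a)$ for some $a\in B'_{N/p}$. From
$[a^p]\equiv[a]^p\bmod p$ and Steps~2 and~3 we obtain
\[
f(a^p)\equiv y^p\equiv f(e_1)\bmod pB.
\]
Hence $e_1\equiv a^p\bmod pB'$. Retracting onto $A$, we find that $e_1$ is
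congruent mod~$p$ to a decomposable element of $A_N$. All such elements lie in
$p^2E$, so this is a contradiction. \qed

\begin{rem}
The example also shows that polynomiality cannot be omitted from
Theorem~\ref{thm:bijection}, even for quasi-shuffle algebras.
Lemma~\ref{lem:split} and Proposition~\ref{prop:admissible} give an admissible
bijection $\bar B'\lra\bar B$. As in the proof of Theorem~\ref{thm:criterion},
it extends to an algebra map $\QS(B')^s\lra B$. This corresponds to a Hopf
algebra map $\QS(B')^s\lra\QS(B)$, whose image lies in $\QS(B)^s$
by~\eqref{eq:rational}. The resulting map of symmetric parts is bijective on
primitives and both duals are polynomial, so it is an isomorphism. But we have
just seen that $\QS(B')$ and $\QS(B)$ are not isomorphic. A classification of
all integral quasi-shuffle algebras, which we do not attempt, must therefore
use invariants that are neither stable nor visible in the symmetric part.
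\end{rem}

\end{document}
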